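\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\minus}{\backslash}
\newcommand{\es}{\varnothing}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\cat}{{}^\frown}
\newcommand{\cl}{\mathit{cl}\,}
\def\arhangelskii{Arhangel$'$ski{\u\i}}
\def\sapirovskii{{\v{S}}apirovski{\u\i}}

\begin{document}

\title[On the pseudocharacter and cardinality of Hausdorff spaces]{On the pseudocharacter and cardinality of Hausdorff spaces and C-compact spaces}
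\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the closed pseudocharacter cannot be replaced by the pseudocharacter in the Bella--Cammaroto inequality $|X|\leq 2^{aL_c(X)t(X)\psi_c(X)}$ for Hausdorff spaces. In fact $aL_c(X)$, $t(X)$, and $\psi(X)$ place no bound at all on $|X|$. For every infinite cardinal $\ka=\ka^{\aleph_0}$ we construct in ZFC a Hausdorff space $X$ of cardinality $\ka$ such that a) every closed subset of $X$ is an H-set, and b) $t(X)=\psi(X)=\aleph_0$ (Theorem~\ref{main}). This space is H-closed, even minimal Hausdorff, and it also shows that $\psi_c(X)$ is needed in the Carlson--Porter inequality. In $\S4$ we obtain arbitrarily large Fr\'echet spaces with $aL_c(X)=\psi(X)=\aleph_0$. In $\S5$ we prove two positive results: a) a partition of a compact Hausdorff space into $G_\ka$-sets, closed or not, has at most $2^\ka$ members, and b) a $\ka$wH-closed space with $\psi_c(X)\leq\ka$ has at most $2^\ka$ points. These answer questions of Spadaro and Szeptycki and of Carlson and Porter.
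\end{abstract}

\maketitle

\section{Introduction.}

A subset $A$ of a Hausdorff space $X$ is an \emph{H-set} if each cover of $A$ by open subsets of $X$ has finitely many members whose closures cover $A$. The space $X$ is \emph{H-closed} if it is an H-set in itself, and \emph{C-compact} (Viglino~\cite{Vig}) if all of its closed subsets are H-sets. The cardinal function that corresponds to C-compactness is $aL_c(X)$, the least infinite $\ka$ such that each cover of a closed set $F$ by open subsets of $X$ has at most $\ka$ members whose closures cover $F$. Thus $aL_c(X)\leq L(X)$, and $aL_c(X)=\aleph_0$ if $X$ is C-compact.

\arhangelskii's theorem~\cite{Arh69}, as sharpened by \sapirovskii~\cite{Sap}, states that $|X|\leq 2^{L(X)t(X)\psi(X)}$ for a Hausdorff space $X$. In 1988 Bella and Cammaroto~\cite{BC} proved that
\begin{equation}\label{BCineq}
|X|\leq 2^{aL_c(X)t(X)\psi_c(X)},
\end{equation}
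where $\psi_c(X)$ is the least infinite $\ka$ such that each point is the intersection of at most $\ka$ of its closed neighborhoods. This implies the former inequality because $\psi_c(X)\leq L(X)\psi(X)$. However, the weaker covering hypothesis in (\ref{BCineq}) comes with a stronger local one. The question of whether this is necessary goes back to~\cite{BC}; see also Hodel's survey~\cite{Hod}.

\begin{question}\label{Q}
Is $|X|\leq 2^{aL_c(X)t(X)\psi(X)}$ for every Hausdorff space $X$?
\end{question}

The answer is yes for Urysohn spaces, as these satisfy $\psi_c(X)\leq aL_c(X)\psi(X)$. Further support for a positive answer comes from Gryzlov's theorem~\cite{Gry} that $|X|\leq 2^{\psi(X)}$ for compact $T_1$ spaces, where closed neighborhoods play no role.

The familiar large spaces of countable pseudocharacter do not decide the question. Dow and Porter~\cite{DP} proved that $|X|\leq 2^{\psi_c(X)}$ for H-closed spaces, and here $\psi_c(X)$ is known to be needed. The Kat\v etov extension of $\omega$ has countable tightness, countable pseudocharacter, and cardinality $2^{\mathfrak c}$, and Bella and Porter~\cite{BP} found an H-closed space with $|X|>2^{2^{\psi(X)}}$. But H-closedness gives no control over $aL_c(X)$, which is uncountable for the Kat\v etov extension of $\omega$. Bella and Yaschenko~\cite{BY} constructed very large first countable almost Lindel\"of spaces, but $aL_c(X)$ is large for these by (\ref{BCineq}) itself. More recently, Carlson and Porter~\cite{CP} derived the Lindel\"of and H-closed bounds $2^{\chi(X)}$ from the single inequality
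\begin{equation}\label{CPineq}
|X|\leq 2^{aL^\prime(X)t_c(X)\psi_c(X)},
\end{equation}
in which $aL^\prime(X)\leq aL_c(X)$ and $t_c(X)$ is a variant of tightness recalled in $\S3$. Once more it is the closed pseudocharacter that appears.

Our main result, Theorem~\ref{main}, answers Question~\ref{Q} in the negative. For each infinite cardinal $\ka=\ka^{\aleph_0}$ there is a Hausdorff space $X$ such that a) $X$ is C-compact, b) $t(X)=t_c(X)=\psi(X)=\pi\chi(X)=\aleph_0$, and c) $|X|=\psi_c(X)=\ka$. So no function of $aL_c(X)$, $t(X)$, and $\psi(X)$ bounds the cardinality, even when finitely many closures always suffice to cover a closed set. The same example shows that $\psi_c(X)$ is needed in (\ref{CPineq}), and that Gryzlov's theorem has no analogue for C-compact spaces. The construction is in ZFC, and $\ka$ is not required to lie below the first measurable cardinal.

The space is built in $\S2$ and $\S3$. We start with a first countable space $Y$ that is the union of countably many discrete sets $Y_s$, and in which each point can be approached from $\ka$ disjoint directions. For each member $A$ of a maximal almost disjoint family on $Y_s$ we add a limit point of $A$, as in the spaces of Mr\'owka~\cite{Mro} and Franklin~\cite{Fra}. The new feature is that one direction is reserved for this limit point, and its neighborhoods must approach almost every point of $Y_s$ from that direction. A closed set with infinitely many points in $Y_s$ then contains a point all of whose closed neighborhoods contain almost all of $Y_s$. Distinct limit points use distinct directions, which keeps the space Hausdorff. We add further points to make the space H-closed, and then identify the added points in finite groups so that every set of them is an H-set.

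In $\S4$ we modify the construction to obtain Fr\'echet spaces (Theorem~\ref{frechet}). In $\S5$ we turn to a setting in which closedness of the $G_\ka$-sets turns out not to matter. Theorem~\ref{partition} bounds the size of a partition of a compact space into arbitrary $G_\ka$-sets, answering a question of Spadaro and Szeptycki~\cite{SS}. We then answer Question 5.11 of~\cite{CP} on $\ka$wH-closed spaces (Theorem~\ref{wide}).

Throughout, \emph{space means Hausdorff space} and cardinal functions take infinite values. Our terminology is that of Hodel~\cite{Hod} and Porter--Woods~\cite{PW}.

\section{Construction of the space $Y$ and its filters.}

An \emph{open filter} on a space $Y$ is a proper filter in the lattice of open subsets of $Y$. Two open filters are \emph{separated} if some member of one is disjoint from some member of the other. An open filter is \emph{free} if it is separated from the open neighborhood filter of each point. We call a family $\Phi$ of open filters \emph{admissible} if its members are free and pairwise separated, and each of them has a countable subfamily with empty intersection. The following is a case of the simple extension of a space (see~\cite{PW}, Chapter 7).

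\begin{definition}\label{ext}
Let $\Phi$ be an admissible family on $Y$, and let $\{\Phi_r:r\in R\}$ be a partition of $\Phi$ into nonempty finite sets, where $R\cap Y=\es$. Put $\scr{N}_r=\bigcap\Phi_r$. The \emph{extension determined by the partition} is the set $X=Y\cup R$, where $U\sse X$ is open if $U\cap Y$ is open in $Y$ and $U\cap Y\in\scr{N}_r$ for all $r\in U\cap R$.
\end{definition}

The sets $\{r\}\cup N$, for $N\in\scr{N}_r$, form a neighborhood base at $r$. Hence $Y$ is open and dense in $X$, and $R$ is closed and discrete. If one member is chosen from each filter in $\Phi_r$, then the union of the chosen sets belongs to $\scr{N}_r$.

\begin{proposition}\label{extprop}
If $Y$ is a first countable space, then the extension $X$ in Definition~\ref{ext} is Hausdorff and $\psi(X)=\aleph_0$.
\end{proposition}

\begin{proof}
Let $r,r'\in R$ be distinct. For $\scr{F}\in\Phi_r$ and $\scr{G}\in\Phi_{r'}$ choose disjoint sets $U_{\scr{F},\scr{G}}\in\scr{F}$ and $V_{\scr{F},\scr{G}}\in\scr{G}$. Then $\bigcup_{\scr{F}}\bigcap_{\scr{G}}U_{\scr{F},\scr{G}}\in\scr{N}_r$ and $\bigcup_{\scr{G}}\bigcap_{\scr{F}}V_{\scr{F},\scr{G}}\in\scr{N}_{r'}$ are disjoint. As the filters are free, the same argument separates $r$ from a point of $Y$. Two points of $Y$ are separated within the open set $Y$.

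Points of $Y$ have countable character in $X$. For $r\in R$, choose in each $\scr{F}\in\Phi_r$ a decreasing sequence $(N_{\scr{F},m})_{m<\omega}$ with empty intersection. Since $\Phi_r$ is finite, the open sets $\{r\}\cup\bigcup_{\scr{F}\in\Phi_r}N_{\scr{F},m}$ have intersection $\{r\}$.
\end{proof}

From here to the end of $\S4$, fix an infinite cardinal $\ka$ with $\ka^{\aleph_0}=\ka$. In particular $\ka\geq\mathfrak{c}$.

\begin{definition}\label{Ydef}
Let $Y$ be the set of finite sequences
$$p=\langle\al_0,(k_1,\al_1),\ldots,(k_n,\al_n)\rangle\qquad(n<\omega,\ k_i<\omega,\ \al_i<\ka),$$
and put $\pi(p)=\langle k_1,\ldots,k_n\rangle\in\omega^{<\omega}$. Let $[p]$ be the set of all $y\in Y$ that extend $p$, including $p$ itself. For $m<\omega$ let
$$B(p,m)=\{p\}\cup\bigcup\{[p\cat(k,\al)]:k\geq m,\ \al<\ka\}.$$
A set $U\sse Y$ is open if for each $p\in U$ there is $m$ with $B(p,m)\sse U$.
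\end{definition}

Note that $[p]=B(p,0)$, and that $[y]\sse B(p,m)$ whenever $y\in B(p,m)\minus\{p\}$. So the sets $B(p,m)$ are open and $Y$ is first countable. Clearly $|Y|=\ka$.

\begin{notation}
For $s\in\omega^{<\omega}$ let $Y_s=\{p\in Y:\pi(p)=s\}$. This set has cardinality $\ka$, and the sets $[p]$ for $p\in Y_s$ are pairwise disjoint. Define open sets
$$G(s,m)=\bigcup_{p\in Y_s}B(p,m)\quad(s\in\omega^{<\omega}),\qquad G(t,m)=G(t|m,0)\quad(t\in\omega^\omega).$$
Thus, for finite $s$, we have $y\in G(s,m)$ iff $\pi(y)=s$ or $\pi(y)$ extends $s\cat k$ for some $k\geq m$. For $P\sse Y_s$, $D\sse\ka$, and $m<\omega$, define the open set
$$W(P,D,m)=\bigcup\{[p\cat(k,\al)]:p\in P,\ \al\in D,\ k\geq m\}.$$
We think of $D$ as a set of directions. The sets $[p\cat(k,\al)]$ with $p\in Y_s$, $k<\omega$, and $\al<\ka$ partition $W(Y_s,\ka,0)=G(s,0)\minus Y_s$.
\end{notation}

\begin{lemma}\label{Yprop}
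The following hold.
\begin{itemize}
\item[(a)] If $t,t'\in\omega^{\leq\omega}$ are distinct, then $G(t,m)\cap G(t',m)=\es$ for all large $m$.
\item[(b)] $Y$ is Hausdorff.
\item[(c)] If $P\sse Y_s$ and $D\neq\es$, then $P\sse\cl W(P,D,m)$.
\item[(d)] If $u$ is an ultrafilter on the set $Y$, there is $t\in\omega^{\leq\omega}$ such that $G(t,m)\in u$ for all $m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $t$ and $t'$ differ at a coordinate $i$ of their common domain, take $m>i$. Otherwise we may assume that $t$ is finite and $t'$ extends $t\cat k$. Then take $m$ greater than both $k$ and the length of $t$.

(b) Let $p\neq q$. If $\pi(p)=\pi(q)$, then $[p]\cap[q]=\es$. Otherwise use (a), noting that $y\in G(\pi(y),m)$ for all $y$ and $m$.

(c) For each $\al$, the points $p\cat(k,\al)$ converge to $p$ as $k\to\infty$.

(d) The finite sequences $s$ with $G(s,0)\in u$ form a chain that contains the empty sequence and is closed under initial segments. Let $t$ be its union. If $t$ is infinite we are done. If $t$ is finite, then no $G(t\cat k,0)$ is in $u$, and so $G(t,m)=G(t,0)\minus\bigcup_{k<m}G(t\cat k,0)\in u$.
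\end{proof}

For each $s\in\omega^{<\omega}$, extend a partition of $Y_s$ into countably infinite sets to a maximal almost disjoint family of countably infinite subsets of $Y_s$. As $\ka^{\aleph_0}=\ka$, this family has exactly $\ka$ members. List it without repetitions as $\{A^s_\al:\al<\ka\}$, and list each $A^s_\al$ without repetitions as $\{a^s_\al(j):j<\omega\}$. By maximality,
\begin{equation}\label{mad}
\text{each infinite subset of $Y_s$ has infinite intersection with some $A^s_\al$.}
\end{equation}
Let $\scr{I}_s$ be the ideal on $Y_s$ generated by the finite sets and the sets $A^s_\al$. Every $I\in\scr{I}_s$ is countable, and $I\cap A^s_\al$ is finite for all but finitely many $\al$.

\begin{lemma}\label{ideal}
If $P\sse Y_s$ and $P\notin\scr{I}_s$, then $P$ has a countable subset that is not in $\scr{I}_s$.
\end{lemma}

\begin{proof}
The set $P\cap A^s_\al$ is infinite for infinitely many $\al$. Otherwise, removing from $P$ the finitely many $A^s_\al$ concerned would leave an infinite set that violates (\ref{mad}). Take the union of $P\cap A^s_\al$ over a countably infinite set of such $\al$.
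\end{proof}

\begin{definition}\label{filters}
For $s\in\omega^{<\omega}$, $\al<\ka$, and $t\in\omega^\omega$, define open filters on $Y$ by the following bases, where $m$ ranges over $\omega$, $I$ over $\scr{I}_s$, and $e$ over $[\ka]^{<\omega}$:
\begin{itemize}
\item[(a)] $\scr{L}_{s,\al}$ is generated by the sets $L(s,\al,m)=\bigcup_{j\geq m}B(a^s_\al(j),m)$,
\item[(b)] $\scr{S}_{s,\al}$ is generated by the sets $W(Y_s\minus I,\{\al\},m)$,
\item[(c)] $\scr{S}_{s,\infty}$ is generated by the sets $W(Y_s\minus I,\ka\minus e,m)$,
\item[(d)] $\scr{G}_t$ is generated by the sets $G(t,m)$.
\end{itemize}
Let $\Phi$ be the family of all these filters. We say that the filters in (a)--(c) \emph{lie over} $s$, and that $\scr{G}_t$ \emph{lies over} $t$.
\end{definition}

\begin{proposition}\label{admissible}
The family $\Phi$ is admissible.
\end{proposition}

\begin{proof}
A filter lying over $t\in\omega^{\leq\omega}$ contains every $G(t,m)$. By Lemma~\ref{Yprop}(a), it is separated from each filter lying over a different sequence, and from the neighborhood filter of each $y$ with $\pi(y)\neq t$. It remains to compare the filters over a fixed finite $s$ with one another and with the points of $Y_s$.

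Let $p\in Y_s$. Then $[p]$ misses $L(s,\al,m)$ for large $m$. It also misses $W(Y_s\minus\{p\},\ka,0)$, which belongs to $\scr{S}_{s,\beta}$ for every $\beta\in\ka\cup\{\infty\}$. So all the filters are free.

If $\al,\beta<\ka$ are distinct, then $L(s,\al,m)\cap L(s,\beta,m)=\es$ for large $m$, since $A^s_\al\cap A^s_\beta$ is finite. The set $L(s,\al,0)$ misses $W(Y_s\minus A^s_\al,\ka,0)$, which belongs to $\scr{S}_{s,\beta}$ for every $\beta\in\ka\cup\{\infty\}$. The set $W(Y_s,\{\al\},0)\in\scr{S}_{s,\al}$ misses $W(Y_s,\ka\minus\{\al\},0)$, which belongs to $\scr{S}_{s,\beta}$ for every $\beta\in\ka\cup\{\infty\}$ other than $\al$. So the filters are pairwise separated.

Finally, $\bigcap_mL(s,\al,m)=\bigcap_mW(Y_s,\ka,m)=\es$, and $\bigcap_mG(t,m)=\es$ when $t$ is infinite.
\end{proof}

The next proposition describes all ultrafilters on the set $Y$. It will be used to prove C-compactness.

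\begin{proposition}\label{ultra}
Each ultrafilter $u$ on the set $Y$ satisfies one of the following:
\begin{itemize}
\item[(a)] $u$ converges to a point of $Y$,
\item[(b)] $\scr{F}\sse u$ for some $\scr{F}\in\Phi$,
\item[(c)] there is $s\in\omega^{<\omega}$ such that $Y_s\minus I\in u$ for all $I\in\scr{I}_s$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $t$ as in Lemma~\ref{Yprop}(d). If $t$ is infinite, then $\scr{G}_t\sse u$. Suppose that $t=s$ is finite. For $P\sse Y_s$ write $[P]=\bigcup_{p\in P}[p]$. As $[Y_s]=G(s,0)\in u$, the family $u_0=\{P\sse Y_s:[P]\in u\}$ is an ultrafilter on $Y_s$.

If $u_0$ is principal at $p$, then $B(p,m)=[p]\cap G(s,m)\in u$ for all $m$, and (a) holds. If $u_0$ is nonprincipal and contains some $A^s_\al$, then
$$L(s,\al,m)=[\{a^s_\al(j):j\geq m\}]\cap G(s,m)\in u$$
for all $m$, and $\scr{L}_{s,\al}\sse u$.

In the remaining case, $Y_s\minus I\in u_0$ for all $I\in\scr{I}_s$. If $Y_s\in u$, then (c) holds, as $[P]\cap Y_s=P$. If not, then $W(Y_s,\ka,0)\in u$, so $v=\{D\sse\ka:W(Y_s,D,0)\in u\}$ is an ultrafilter on $\ka$. For $P\in u_0$, $D\in v$, and $m<\omega$ we have
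$$W(P,D,m)=[P]\cap W(Y_s,D,0)\cap G(s,m)\in u.$$
Hence $\scr{S}_{s,\al}\sse u$ if $v$ is principal at $\al$, and $\scr{S}_{s,\infty}\sse u$ if $v$ is nonprincipal.
\end{proof}

An open filter $\scr{P}$ is \emph{prime} if, for open sets $U$ and $V$, $U\cup V\in\scr{P}$ implies $U\in\scr{P}$ or $V\in\scr{P}$. Open neighborhood filters of points and open ultrafilters are both prime. This allows us to estimate $t(X)$ and $t_c(X)$ by one argument.

\begin{proposition}\label{prime}
Let $\scr{F}\in\Phi$, and let $\mathfrak{P}$ be a family of prime open filters on $Y$ such that $\scr{F}\sse\bigcup\mathfrak{P}$. Then $\scr{F}\sse\bigcup\mathfrak{P}_0$ for some countable $\mathfrak{P}_0\sse\mathfrak{P}$.
\end{proposition}

\begin{proof}
It is enough for $\bigcup\mathfrak{P}_0$ to contain a base of $\scr{F}$, so the result is clear for the countably generated filters $\scr{L}_{s,\al}$ and $\scr{G}_t$. Let $\scr{F}$ be $\scr{S}_{s,\al}$ or $\scr{S}_{s,\infty}$. We may assume that every $\scr{P}\in\mathfrak{P}$ contains $W(Y_s,\ka,0)$, as the others contain no basic member of $\scr{F}$. Since $\scr{P}$ is prime,
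$$u_{\scr{P}}=\{P\sse Y_s:W(P,\ka,0)\in\scr{P}\}\quad\text{and}\quad v_{\scr{P}}=\{D\sse\ka:W(Y_s,D,0)\in\scr{P}\}$$
are ultrafilters on $Y_s$ and $\ka$. Moreover,
\begin{equation}\label{box}
W(P,D,m)\in\scr{P}\quad\text{iff}\quad P\in u_{\scr{P}},\ D\in v_{\scr{P}},\text{ and }W(Y_s,\ka,m)\in\scr{P}.
\end{equation}

\smallskip
\noindent\emph{Claim}: Fix $D\sse\ka$ and $m<\omega$. If each of the sets $W(Y_s\minus I,D,m)$, for $I\in\scr{I}_s$, belongs to a member of $\mathfrak{P}$, then the same is true of some countable subfamily $\mathfrak{P}(D,m)$ of $\mathfrak{P}$.

\begin{proof}[Proof of Claim]
Let $\mathfrak{Q}=\{\scr{P}\in\mathfrak{P}:W(Y_s,D,m)\in\scr{P}\}$. By (\ref{box}), the hypothesis says that for each $I\in\scr{I}_s$ there is $\scr{P}\in\mathfrak{Q}$ with $I\notin u_{\scr{P}}$. We need a countable subfamily of $\mathfrak{Q}$ with the same property.

If $u_{\scr{P}}\cap\scr{I}_s=\es$ for some $\scr{P}\in\mathfrak{Q}$, this one filter suffices. So assume that each $u_{\scr{P}}$, for $\scr{P}\in\mathfrak{Q}$, is principal or contains some $A^s_\beta$. Let $E$ be the set of those $\beta$ for which $A^s_\beta$ belongs to a nonprincipal $u_{\scr{P}}$ with $\scr{P}\in\mathfrak{Q}$. If $E$ is infinite, choose such a filter $\scr{P}$ for each $\beta$ in a countably infinite subset of $E$. These suffice, because each $I\in\scr{I}_s$ has finite intersection with all but finitely many $A^s_\beta$.

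If $E$ is finite, let $P$ be the set of points at which some $u_{\scr{P}}$ with $\scr{P}\in\mathfrak{Q}$ is principal. The set $P\cup\bigcup_{\beta\in E}A^s_\beta$ belongs to $u_{\scr{P}}$ for every $\scr{P}\in\mathfrak{Q}$, so $P\notin\scr{I}_s$. By Lemma~\ref{ideal} there is a countable $P_0\sse P$ not in $\scr{I}_s$. For each $p\in P_0$ choose $\scr{P}\in\mathfrak{Q}$ with $u_{\scr{P}}$ principal at $p$. These suffice, as no $I\in\scr{I}_s$ contains $P_0$.
\end{proof}

If $\scr{F}=\scr{S}_{s,\al}$, take $\mathfrak{P}_0=\bigcup_m\mathfrak{P}(\{\al\},m)$. Now let $\scr{F}=\scr{S}_{s,\infty}$. By closing off in $\omega$ steps, find a countable $\Gamma\sse\ka$ such that the countable family
$$\mathfrak{P}_0=\bigcup\{\mathfrak{P}(\ka\minus e,m):e\in[\Gamma]^{<\omega},\ m<\omega\}$$
has this property: if $\scr{P}\in\mathfrak{P}_0$ and $v_{\scr{P}}$ is principal at $\beta$, then $\beta\in\Gamma$. Let $I\in\scr{I}_s$, $e\in[\ka]^{<\omega}$, and $m<\omega$. Some $\scr{P}\in\mathfrak{P}_0$ contains $W(Y_s\minus I,\ka\minus(e\cap\Gamma),m)$. The finite set $e\minus\Gamma$ is not in $v_{\scr{P}}$, so $\ka\minus e\in v_{\scr{P}}$. By (\ref{box}), $W(Y_s\minus I,\ka\minus e,m)\in\scr{P}$.
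\end{proof}

\section{Large C-compact spaces.}

We now partition the family $\Phi$ of Definition~\ref{filters}. The empty sequence is denoted by $\es$.

\begin{definition}\label{Xdef}
Consider the sets
$$\{\scr{L}_{s,\al},\scr{S}_{s,\al}\}\ \ (s\neq\es,\ \al<\ka),\qquad\{\scr{S}_{s,\infty}\}\ \ (s\in\omega^{<\omega}),\qquad\{\scr{G}_t\}\ \ (t\in\omega^\omega).$$
As $\ka\geq\mathfrak{c}$, they can be listed without repetitions as $\{\Psi_\xi:\xi<\ka\}$. Let $R=\{r_\xi:\xi<\ka\}$ be a set of distinct new points, and put
$$\Phi_{r_\xi}=\{\scr{L}_{\es,\xi},\scr{S}_{\es,\xi}\}\cup\Psi_\xi.$$
Let $X_\ka=Y\cup R$ be the extension determined by this partition of $\Phi$.
\end{definition}

For all $s\in\omega^{<\omega}$ and $\al<\ka$, the filters $\scr{L}_{s,\al}$ and $\scr{S}_{s,\al}$ lie in the same set $\Phi_r$. Denote this point $r$ by $r(s,\al)$. In particular $r(\es,\xi)=r_\xi$. The following is the key lemma; closures are taken in $X_\ka$.

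\begin{lemma}\label{key}
Let $s\in\omega^{<\omega}$ and $\al<\ka$.
\begin{itemize}
\item[(a)] The sequence $(a^s_\al(j))_{j<\omega}$ converges to $r(s,\al)$.
\item[(b)] If $U$ is an open set containing $r(s,\al)$, then $Y_s\minus\cl U\in\scr{I}_s$.
\item[(c)] If $U$ is an open set that meets $R$, then $R\minus\cl U$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each neighborhood of $r(s,\al)$ contains some $L(s,\al,m)$.

(b) The set $U$ contains $W(Y_s\minus I,\{\al\},m)$ for some $I\in\scr{I}_s$ and some $m$. By Lemma~\ref{Yprop}(c), $Y_s\minus I\sse\cl U$.

(c) Every point of $R$ has the form $r(\es,\eta)$, so $Y_\es\minus\cl U\in\scr{I}_\es$ by (b). Hence $A^\es_\xi\minus\cl U$ is finite for all but finitely many $\xi$. For these $\xi$ we have $r_\xi\in\cl U$ by (a).
\end{proof}

We recall the invariant $t_c(X)$ from~\cite{CP}. Let $b$ assign to each point $x$ of a space $X$ an open ultrafilter $b(x)$ converging to $x$. For $A\sse X$, let $c_b(A)$ be the set of points $x$ such that each open neighborhood of $x$ belongs to $b(a)$ for some $a\in A$. For a particular choice of $b$, $t_c(X)$ is the least $\lambda$ such that $x\in c_b(A)$ implies $x\in c_b(A_0)$ for some $A_0\in[A]^{\leq\lambda}$. Our argument applies to every choice of $b$.

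\begin{theorem}\label{main}
For each infinite cardinal $\ka=\ka^{\aleph_0}$, $X=X_\ka$ is a Hausdorff space such that
\begin{itemize}
\item[(a)] $X$ is C-compact,
\item[(b)] $t(X)=t_c(X)=\psi(X)=\pi\chi(X)=\aleph_0$, and
\item[(c)] $|X|=d(X)=\psi_c(X)=\ka$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{extprop} and~\ref{admissible}, $X$ is Hausdorff and $\psi(X)=\aleph_0$.

(a) Let $F$ be closed and let $\scr{V}$ be a cover of $F$ by open subsets of $X$. Suppose that $F$ is not covered by the closures of finitely many members of $\scr{V}$. Then there is an ultrafilter $u$ on the set $X$ such that $F\in u$ and $\cl V\notin u$ for all $V\in\scr{V}$. If $u$ converged to a point $x$, then $x$ would lie in $F$, and a member of $\scr{V}$ containing $x$ would belong to $u$. So $u$ does not converge. In particular it is nonprincipal.

Suppose that $R\in u$. Then $F\cap R\neq\es$, so some $V\in\scr{V}$ meets $R$. By Lemma~\ref{key}(c), $\cl V\in u$, a contradiction.

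Thus $Y\in u$, and Proposition~\ref{ultra} applies to the restriction of $u$ to $Y$. If $\scr{F}\sse u$ for some $\scr{F}\in\Phi_r$, then $\scr{N}_r\sse u$ and $u$ converges to $r$. So alternatives (a) and (b) of that proposition are both excluded, and there is $s$ with $Y_s\minus I\in u$ for all $I\in\scr{I}_s$. The set $F\cap Y_s$ belongs to $u$ and is therefore infinite. By (\ref{mad}), $F\cap A^s_\al$ is infinite for some $\al$. As $F$ is closed, $r(s,\al)\in F$ by Lemma~\ref{key}(a). Choose $V\in\scr{V}$ containing $r(s,\al)$. By Lemma~\ref{key}(b), $\cl V\in u$, again a contradiction. Hence $F$ is an H-set.

(b) The points of $Y$ have countable character, so we need only consider a point $r=r_\xi$. The sets $L(\es,\xi,m)$, for $m<\omega$, form a local $\pi$-base at $r$. Thus $\pi\chi(X)=\aleph_0$.

We next observe that the conclusion of Proposition~\ref{prime} also holds for $\scr{N}_r$. Let $\mathfrak{P}$ be a family of prime open filters on $Y$ with $\scr{N}_r\sse\bigcup\mathfrak{P}$. If each $\scr{F}\in\Phi_r$ had a member outside $\bigcup\mathfrak{P}$, then the union of these finitely many sets would belong to $\scr{N}_r$ but, by primeness, not to $\bigcup\mathfrak{P}$. So $\scr{F}\sse\bigcup\mathfrak{P}$ for some $\scr{F}\in\Phi_r$. Proposition~\ref{prime} gives a countable $\mathfrak{P}_0\sse\mathfrak{P}$ with $\scr{N}_r\sse\scr{F}\sse\bigcup\mathfrak{P}_0$.

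If $r\in(\cl A)\minus A$, then each member of $\scr{N}_r$ meets $A\cap Y$. Applying the observation to the open neighborhood filters in $Y$ of the points of $A\cap Y$, we obtain a countable subset of $A$ with $r$ in its closure. Thus $t(X)=\aleph_0$.

Now let $r\in c_b(A)$. The dense open set $Y$ belongs to every open ultrafilter on $X$. Therefore $\scr{P}_a=\{V\in b(a):V\sse Y\}$ is a prime open filter on $Y$, and an open set $U\sse X$ belongs to $b(a)$ iff $U\cap Y\in\scr{P}_a$. So, for any $A_0\sse X$, we have $r\in c_b(A_0)$ iff $\scr{N}_r\sse\bigcup_{a\in A_0}\scr{P}_a$. The observation gives a countable $A_0\sse A$ with $r\in c_b(A_0)$. Thus $t_c(X)=\aleph_0$.

(c) We have $|X|=|Y|+|R|=\ka$, so $d(X)\leq\ka$ and $\psi_c(X)\leq\ka$. The sets $[p]$, for $p\in Y_\es$, are $\ka$ pairwise disjoint nonempty open sets, so $d(X)=\ka$. By Lemma~\ref{key}(c), the intersection of fewer than $\ka$ closed neighborhoods of a point of $R$ contains $\ka$ points of $R$. So $\psi_c(X)=\ka$.
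\end{proof}

An H-set is closed in every coarser Hausdorff topology, so a C-compact space is minimal Hausdorff~\cite{Vig}. Also $aL^\prime(X)\leq aL_c(X)$ for every space $X$~\cite{CP}. Taking $\ka=2^\lambda$ in Theorem~\ref{main}, we obtain the answer to Question~\ref{Q}.

\begin{corollary}\label{nobound}
For every infinite cardinal $\lambda$ there is a minimal Hausdorff space $X$ such that $|X|>\lambda$ and
$$aL_c(X)=aL^\prime(X)=t(X)=t_c(X)=\psi(X)=\aleph_0.$$
In particular, $\psi_c(X)$ cannot be replaced by $\psi(X)$ in either \textup{(\ref{BCineq})} or \textup{(\ref{CPineq})}.
\end{corollary}

\begin{remark}
The space $X_\ka$ has no isolated points, and it is the union of the countably many discrete subspaces $R$ and $Y_s$, $s\in\omega^{<\omega}$. Each of these is then nowhere dense. So $X_\ka$ is also a C-compact space that is of the first category in itself.
\end{remark}

\section{Large Fr\'echet spaces.}

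If only $aL_c(X)=\aleph_0$ is required, countable tightness can be improved to the Fr\'echet property. We keep the space $Y$ and the sets $A^s_\al$ of $\S2$ and change the filters. The idea is to divide the sets $[a^s_\beta(j)\cat(k,\al)]$ along the diagonal $k=j$. Those with $k\geq j$ are used by the limit point of $A^s_\beta$, and those with $k<j$ by the point for which the direction $\al$ is reserved.

\begin{definition}\label{filters2}
For $s\in\omega^{<\omega}$, $\al,\beta<\ka$, and $m<\omega$, let
\begin{align*}
L^*(s,\al,m)&=\bigcup\{B(a^s_\al(j),j):j\geq m\},\\
H(s,\al,\beta,m)&=\bigcup\{[a^s_\beta(j)\cat(k,\al)]:m\leq k<j<\omega\}.
\end{align*}
These nonempty open sets decrease as $m$ increases. Let $\scr{L}^*_{s,\al}$ and $\scr{H}_{s,\al,\beta}$, respectively, be the open filters that they generate, and put $\scr{S}^*_{s,\al}=\bigcap_{\beta<\ka}\scr{H}_{s,\al,\beta}$. Let $\Phi^*$ be the family of all the filters $\scr{L}^*_{s,\al}$ and $\scr{S}^*_{s,\al}$.
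\end{definition}

\begin{proposition}\label{admissible2}
The family $\Phi^*$ is admissible.
\end{proposition}

\begin{proof}
We have $\scr{L}_{s,\al}\sse\scr{L}^*_{s,\al}$, so the filters $\scr{L}^*_{s,\al}$ form an admissible family by Proposition~\ref{admissible}. The filter $\scr{S}^*_{s,\al}$ contains the sets $W(Y_s,\{\al\},m)$, for $m<\omega$. These sets have empty intersection, and they show that $\scr{S}^*_{s,\al}$ and $\scr{S}^*_{s,\gamma}$ are separated when $\al\neq\gamma$. Both $\scr{L}^*_{s,\al}$ and $\scr{S}^*_{s,\al}$ contain every $G(s,m)$. In view of Lemma~\ref{Yprop}(a), it remains to separate $\scr{S}^*_{s,\al}$ from the points of $Y_s$ and from the filters $\scr{L}^*_{s,\gamma}$.

For any choice of numbers $m_\beta<\omega$, the set $N=\bigcup_{\beta<\ka}H(s,\al,\beta,m_\beta)$ belongs to $\scr{S}^*_{s,\al}$. Given $p\in Y_s$, choose $m_\beta$ so that $a^s_\beta(j)\neq p$ for all $j>m_\beta$. Then $N\cap[p]=\es$. Given $\gamma<\ka$, put $m_\gamma=0$, and for $\beta\neq\gamma$ choose $m_\beta$ so that $a^s_\beta(j)\notin A^s_\gamma$ for all $j>m_\beta$. Then $H(s,\al,\beta,m_\beta)$ misses $L^*(s,\gamma,0)$ for $\beta\neq\gamma$. This is also true for $\beta=\gamma$, because $[p\cat(k,\al)]\cap B(p,j)=\es$ when $k<j$. So $N\cap L^*(s,\gamma,0)=\es$.
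\end{proof}

\begin{lemma}\label{key2}
If $N\in\scr{S}^*_{s,\al}$, then $Y_s\minus\cl N$ is countable.
\end{lemma}

\begin{proof}
It suffices to show that $E_m=\{p\in Y_s:B(p,m)\cap N=\es\}$ is finite for each $m$. If $E_m$ is infinite, then $E_m\cap A^s_\beta$ is infinite for some $\beta$, by (\ref{mad}). Choose $k\geq m$ with $H(s,\al,\beta,k)\sse N$, and then $j>k$ such that $p=a^s_\beta(j)$ is in $E_m$. The point $p\cat(k,\al)$ lies in both $B(p,m)$ and $H(s,\al,\beta,k)$, a contradiction.
\end{proof}

\begin{theorem}\label{frechet}
For each infinite cardinal $\ka=\ka^{\aleph_0}$ there is a Fr\'echet Hausdorff space $X$ such that $|X|=\ka$ and $aL_c(X)=\psi(X)=\aleph_0$.
\end{theorem}

\begin{proof}
By the choice of the almost disjoint families, there is $\Delta\sse\ka$ of cardinality $\ka$ such that the sets $A^\es_\xi$, for $\xi\in\Delta$, are pairwise disjoint. List $(\omega^{<\omega}\times\ka)\minus(\{\es\}\times\Delta)$ without repetitions as $\{(s_\xi,\al_\xi):\xi\in\Delta\}$. Let $R=\{r_\xi:\xi\in\Delta\}$, and let $X=Y\cup R$ be the extension determined by the partition of $\Phi^*$ into the sets
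$$\Phi^*_{r_\xi}=\{\scr{L}^*_{\es,\xi},\ \scr{S}^*_{\es,\xi},\ \scr{L}^*_{s_\xi,\al_\xi},\ \scr{S}^*_{s_\xi,\al_\xi}\}.$$
Then $|X|=\ka$. By Propositions~\ref{extprop} and~\ref{admissible2}, $X$ is Hausdorff and $\psi(X)=\aleph_0$.

To see that $X$ is Fr\'echet, it is enough to consider $r\in R$ and $A\sse Y$ with $r\in\cl A$. By construction, $\scr{N}_r$ is the intersection of a family of countably generated open filters. If each of these filters had a member missing $A$, the union of those members would be an element of $\scr{N}_r$ missing $A$. So one of the filters has a decreasing base $(N_m)_{m<\omega}$ all of whose members meet $A$. Any sequence of points $y_m\in N_m\cap A$ converges to $r$.

Now let $F$ be closed and let $\scr{V}$ be a cover of $F$ by open subsets of $X$. We show that each of the countably many sets $F\cap Y_s$ and $F\cap R$ is covered by the closures of countably many members of $\scr{V}$. This is clear for those that are finite.

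If $F\cap Y_s$ is infinite, choose $\al$ such that $F\cap A^s_\al$ is infinite, and let $r$ be the point with $\scr{L}^*_{s,\al},\scr{S}^*_{s,\al}\in\Phi^*_r$. The sequence $(a^s_\al(j))_{j<\omega}$ converges to $r$, so $r\in F$. Choose $V\in\scr{V}$ containing $r$. By Lemma~\ref{key2}, $\cl V$ contains all but countably many points of $F\cap Y_s$, and countably many members of $\scr{V}$ cover the rest.

If $F\cap R$ is infinite, choose $V\in\scr{V}$ containing some $r_\eta$. As $V\cap Y\in\scr{S}^*_{\es,\eta}$, the set $Y_\es\minus\cl V$ is countable by Lemma~\ref{key2}. It therefore meets only countably many of the disjoint sets $A^\es_\xi$, $\xi\in\Delta$. For every other $\xi\in\Delta$ we have $r_\xi\in\cl A^\es_\xi\sse\cl V$. So $\cl V$ contains all but countably many points of $F\cap R$, and we finish as before.
\end{proof}

We do not know whether Theorems~\ref{main} and~\ref{frechet} can be combined.

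\begin{question}
Are there arbitrarily large Fr\'echet C-compact spaces of countable pseudocharacter?
\end{question}

\section{Partitions of compact spaces and $\ka$wH-closed spaces.}

In this section $\ka$ is any infinite cardinal, and a \emph{$G_\ka$-set} is an intersection of at most $\ka$ open sets. \arhangelskii~\cite{Arh76} proved that a compact space has no partition into more than $\mathfrak{c}$ closed $G_\delta$-sets. Spadaro and Szeptycki~\cite{SS} asked whether a compact space can be partitioned into $\mathfrak{c}^+$ arbitrary $G_\delta$-sets, and whether the sizes of such partitions are bounded at all. In contrast with Corollary~\ref{nobound}, here the word ``closed'' can be dropped. The proof is the standard closing-off argument, with nets used in place of tightness as in Hodel~\cite{Hod}.

\begin{theorem}\label{partition}
If $\scr{E}$ is a partition of a compact space $K$ into nonempty $G_\ka$-sets, then $|\scr{E}|\leq 2^\ka$.
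\end{theorem}

\begin{proof}
Write each $E\in\scr{E}$ as $\bigcap_{\al<\ka}V(E,\al)$ with $V(E,\al)$ open. For $A\sse K$, let $\scr{E}(A)$ be the set of members of $\scr{E}$ that meet $\cl A$.

Let $E\in\scr{E}(A)$ and fix $x\in E\cap\cl A$. Choose open sets $U_\al$ with $x\in U_\al\sse\cl U_\al\sse V(E,\al)$, and for $e\in[\ka]^{<\omega}$ choose $f_E(e)\in A\cap\bigcap_{\al\in e}U_\al$. The net $f_E:[\ka]^{<\omega}\to A$ has a cluster point by compactness, and all of its cluster points lie in $\bigcap_{\al<\ka}\cl U_\al\sse E$. As the members of $\scr{E}$ are disjoint, $f_E$ determines $E$. Consequently,
\begin{itemize}
\item[(a)] $|\scr{E}(A)|\leq|A|^\ka$, and
\item[(b)] each $E\in\scr{E}(A)$ belongs to $\scr{E}(A')$ for some $A'\in[A]^{\leq\ka}$, namely the range of $f_E$.
\end{itemize}

Using (a), construct an increasing sequence $(A_\xi)_{\xi<\ka^+}$ of subsets of $K$, each of cardinality at most $2^\ka$, with the following property: if $U\neq K$ is a union of finitely many sets $V(E,\al)$ with $E\in\scr{E}(A_\xi)$, then $A_{\xi+1}\minus U\neq\es$. We allow the empty union here. Put $A=\bigcup_{\xi<\ka^+}A_\xi$. By (a) and (b), $|\scr{E}(A)|\leq 2^\ka$ and $\scr{E}(A)=\bigcup_{\xi<\ka^+}\scr{E}(A_\xi)$.

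Suppose that $q\in K\minus\bigcup\scr{E}(A)$. For each $E\in\scr{E}(A)$ choose $\al_E$ with $q\notin V(E,\al_E)$. These open sets cover the compact set $\cl A$, so finitely many of them have a union $U$ with $A\sse U$ and $q\notin U$. The finitely many sets $E$ involved lie in a single $\scr{E}(A_\xi)$. Then $A_{\xi+1}\minus U\neq\es$, a contradiction. Thus $\scr{E}(A)$ covers $K$, and $\scr{E}=\scr{E}(A)$.
\end{proof}

Following~\cite{CP}, a space $X$ is \emph{$\ka$wH-closed} if $\bigcap_{A\in\scr{F}}cl_\theta A\neq\es$ for each filter base $\scr{F}$ on $X$ all of whose members satisfy $|cl_\theta A|\geq\ka$. Here $cl_\theta$ denotes the $\theta$-closure, which agrees with the closure on open sets. Carlson and Porter proved that such a space has at most $2^\ka$ points if $\chi(X)\leq\ka$ and its isolated points are dense, and asked whether the assumption on isolated points can be removed (\cite{CP}, Theorem 5.10 and Question 5.11). We remove it and also weaken the character to the closed pseudocharacter. The case $\ka=\aleph_0$ is the countable case of the Dow--Porter theorem.

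\begin{theorem}\label{wide}
If $X$ is $\ka$wH-closed and $\psi_c(X)\leq\ka$, then $|X|\leq 2^\ka$.
\end{theorem}

\begin{proof}
Let $\theta X$ be the set of all open ultrafilters on $X$, and put $O(U)=\{\scr{U}\in\theta X:U\in\scr{U}\}$ for $U$ open in $X$. The sets $O(U)$ form a clopen base for a compact Hausdorff topology on $\theta X$. Moreover $O(U\cup V)=O(U)\cup O(V)$, and $O(U)\sse O(V)$ implies $U\sse\cl V$ (see~\cite{PW}, Chapter 6).

Call an open set $U$ \emph{small} if $|\cl U|<\ka$. A finite union of small sets is small. Let $K$ be the compact set $\theta X\minus\bigcup\{O(U):U\text{ is small}\}$. Since $X$ is $\ka$wH-closed, each $\scr{U}\in K$ has an adherent point, to which it converges because it is an open ultrafilter.

For $x\in X$ choose open neighborhoods $V(x,\al)$, $\al<\ka$, of $x$ whose closures have intersection $\{x\}$. Then $E_x=K\cap\bigcap_{\al<\ka}O(V(x,\al))$ is exactly the set of members of $K$ that converge to $x$. So the nonempty sets $E_x$ partition $K$ into $G_\ka$-sets. By Theorem~\ref{partition}, the set $Z=\{x\in X:E_x\neq\es\}$ has cardinality at most $2^\ka$.

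Let $\scr{W}$ be the family of all sets $V$ such that $K\sse O(V)$ and $V$ is a finite, possibly empty, union of sets $V(x,\al)$ with $x\in Z$. Then $|\scr{W}|\leq 2^\ka$. If $V\in\scr{W}$, the compact set $O(X\minus\cl V)$ misses $K$, so it is contained in $O(U)$ for a single small set $U$. Hence $X\minus\cl V\sse\cl U$ and $|X\minus\cl V|<\ka$.

Finally, let $q\in X\minus Z$. For each $x\in Z$ choose $\al_x$ with $q\notin\cl V(x,\al_x)$. The sets $O(V(x,\al_x))$ cover $K$, so by compactness there is $V\in\scr{W}$ with $q\notin\cl V$. Therefore $X=Z\cup\bigcup_{V\in\scr{W}}(X\minus\cl V)$, and $|X|\leq 2^\ka$.
\end{proof}

\end{document}
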